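\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lpl}{{[}}
\newcommand{\rpl}{{]}}
\newcommand{\ltw}{{\langle}}
\newcommand{\rtw}{{\rangle}}
\newcommand{\ep}{\epsilon}
\newcommand{\bep}{\bar\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{frontmatter}
\title{The explicit theta correspondence for reductive dual pairs $(Sp(p,q),O^{*}(2n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the theta lift to $Sp(p,q)$ of an arbitrary irreducible Harish-Chandra module of $O^{*}(2n)$ whenever $p+q>n$. An insertion algorithm on Langlands parameters decides whether the lift vanishes, and gives its parameter if it does not. Together with the work of Li, Paul, Tan and Zhu for $p+q\leq n$, this describes the correspondence for all $p$, $q$ and $n$. The proof rests on the fact that theta lifting commutes with all but one of the translation functors attached to the standard representation.
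\end{abstract}
\end{frontmatter}

\section{Introduction}

Howe's duality theorem \cite{Howe} attaches to each real reductive dual pair a bijection between two sets of irreducible representations. It does not say which representations occur or how they are matched. Most applications need both pieces of information in terms of Langlands parameters.

Let $G=Sp(p,q)$ and $G'=O^{*}(2n)$, with maximal compact subgroups $K=Sp(p)\times Sp(q)$ and $K'=U(n)$. Let $\F=\F_{p,q,n}$ be the Fock space of the oscillator representation, normalized as in \cite{Bao}. For irreducible Harish-Chandra modules $\pi$ of $G$ and $\pi'$ of $G'$, we write $\theta_{p,q}(\pi')=\pi$ and $\theta_n(\pi)=\pi'$ if $\pi\otimes\pi'$ is a quotient of $\F$. The lift of a module that does not occur is $0$. Throughout,
\[
k=p+q-n .
\]

Li, Paul, Tan and Zhu \cite{LPTZ} determined the correspondence for $k\leq 0$, and in some cases with $k>0$. Li \cite{Li} had lifted the sufficiently regular discrete series. Bao \cite{Bao} settled the case $n=2$ for all $p,q$, and recorded the case $n=1$, due to Howe and Li. To our knowledge, only special families of lifts were known for $n\geq3$ and $k>0$. For other real pairs of unequal size, Fan \cite{Fan} treated $O(p,q)$ with $p+q=4$, and Atobe \cite{Atobe} and Ichino \cite{Ichino} treated the tempered representations of unitary groups. Geng and Wu \cite{GW} recently characterized the lift inside the full theta lift by its lowest degree $K$-types. Over $p$-adic fields, explicit descriptions are due to Atobe and Gan \cite{AG} in the tempered case and to Baki\'c and Hanzer \cite{BH} in general. In this paper we determine $\theta_{p,q}(\pi')$ for every $n$, every $k\geq1$ and every $\pi'$.

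The paper is organized as follows. In \S2 we rewrite the Langlands parameter $(r,\lambda,\Psi,\mu,\nu)$ of either group as
\begin{itemize}
\item an alternating string $s_t$ of signs for each integer $t\geq1$, with one sign for each entry of $\lambda$ of absolute value $t$;
\item possibly a zero entry of $\lambda$, for $O^*(2n)$ only;
\item the $r$ \emph{pairs} $(x,y)=(\frac{\nu_i+\mu_i}{2},\frac{\nu_i-\mu_i}{2})$. A pair is \emph{integral} if $x,y\in\Z$, and it is then normalized by $x>|y|$.
\end{itemize}
We also recall the summands $T_c$ $(c\in\mathbb C)$ of the functor of tensoring with the standard representation. The functor $T_c$ changes one coordinate of the infinitesimal character from $c-\frac12$ to $c+\frac12$. In \S3 we prove the following theorem.

\smallskip
\noindent{\bf Theorem A.} {\it Let $M$ and $M'$ be Harish-Chandra modules of finite length for $G$ and $G'$. If $c\neq k+\frac12$, then
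\[
\Hom(\F,T_{-c}M\otimes M')\cong\Hom(\F,M\otimes T_cM').
\]}

This plays the role that Kudla's filtration plays in \cite{AG,BH}. In \S4 we use the induction principle to lift the representations with very regular parameter. In \S5 we translate from these to all the others. The result is the following algorithm.

\smallskip
\noindent{\bf The algorithm.} Let $n_\pm$ be the number of signs $\pm$ in the strings of $\pi'$, and put
\[
u=p-r-n_+,\qquad v=q-r-n_- .
\]
The \emph{state} consists of two integers $b_+,b_-\geq0$ and a multiset $C$ of integers. Start with $b_+=\max(u-v,0)$ and $b_-=\max(v-u,0)$. Start with $C=\{0\}$ if $\lambda$ has a zero entry, and with $C=\emptyset$ otherwise. To \emph{draw} in round $t$ means this: if $C\neq\emptyset$, remove a least element $y$ and record the pair $(t,y)$; if $C=\emptyset$, put $t$ into $C$. Round $t=1,2,\dots$ has three steps.
\begin{enumerate}[(1)]
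\item Go through the integral pairs $(t,y)$ of $\pi'$ in decreasing order of $y$. If $C$ has an element $\geq y$, remove a least such element $y'$ and record the pair $(t,y')$. If it has none, put $t$ into $C$. In both cases, then put $y$ into $C$.
\item Go through the signs $\ep$ of $s_t$ in order, and write $\bep=-\ep$. Increase $b_\ep$ by one. If $b_{\bep}>0$, decrease it by one and record the sign $\bep$. Otherwise draw.
\item If $b_+,b_->0$, decrease both by one and put $-t$ into $C$. If only $b_\ep$ is positive, decrease it by one and record the sign $\ep$. If both are zero, draw.
\end{enumerate}

\noindent{\bf Theorem B.} {\it Let $k=p+q-n\geq1$, and let $\pi'$ be any irreducible Harish-Chandra module of $O^*(2n)$. Then $\theta_{p,q}(\pi')\neq0$ if and only if $b_+=b_-=0$ and $C=\emptyset$ after round $k$. In that case the Langlands parameter of $\theta_{p,q}(\pi')$ is as follows.
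\begin{enumerate}[(1)]
\item For $t\leq k$, its $t$-th string consists of the signs recorded in round $t$, in order. For $t>k$, it is $s_t$.
\item Its pairs are those recorded in rounds $1,\dots,k$, together with the pairs $(x,y)$ of $\pi'$ that are non-integral or have $x>k$.
\end{enumerate}}

The algorithm depends on $(p,q)$ only through $p-q$. Thus one run gives all the lifts with $k\geq1$ in a Witt tower. For tempered representations, the criterion has a closed form. This is a quaternionic counterpart of the main result of \cite{Atobe}. We state it for $u\geq v$; the case $u\leq v$ is obtained by exchanging $p$ with $q$ and $+$ with $-$.

\smallskip
\noindent{\bf Theorem C.} {\it Let $k\geq1$ and $u\geq v$. Suppose that $\pi'$ has no integral pair, as is the case if $\pi'$ is tempered. Let $\ep_1,\ep_2,\dots$ be the signs of $s_1s_2\cdots$, and let $\ell_j=t$ if $\ep_j$ belongs to $s_t$. If $\lambda$ has a zero entry, begin the list with an extra sign $\ep_1=+$ with $\ell_1=0$. Let $t_0$ be the least integer $t\geq0$ with $u-v+\sum_{1\leq \ell_j\leq t}\ep_j\leq t$. Then $\theta_{p,q}(\pi')\neq0$ if and only if $v\geq0$ and
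\[
\ep_1+\dots+\ep_j\leq 2v\quad\text{for all $j$ with }\ell_j\leq t_0 .
\]}

We do not reprove the case $k\leq0$. Theorem B and \cite{LPTZ} together cover all $p$, $q$ and $n$.

\section{Langlands Parameters and Translation Functors}

This section collects known results in a convenient notation. Unless stated otherwise, the group is either $Sp(p,q)$ or $O^*(2n)$.

\subsection{Strings and Pairs}

Every irreducible module is of the form $\pi(r,\lambda,\Psi,\mu,\nu)$; see \cite[\S2]{LPTZ} or \cite[\S2]{Bao}. This is the constituent containing the lowest $K$-types in the standard module induced from a limit of discrete series $\pi(\lambda,\Psi)$ and $r$ representations $\tau(\mu_i,\nu_i)$ of $GL(1,\mathbb H)$. Here $\mu_i\in\Z_{\geq1}$, and $\mu_i$ is odd if $\nu_i=0$. The parameter is unique up to permuting the $(\mu_i,\nu_i)$ and changing the signs of the $\nu_i$. So we identify the pairs $(x,y)$ and $(-y,-x)$, and every integral pair can be written with $x>|y|$. We denote the multiset of non-integral pairs by $\Gamma$.

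The \emph{level} of an entry of $\lambda$ is its absolute value. For $Sp(p,q)$, we give the entry the sign $+$ or $-$ according as it lies in the first or the second block. For $O^*(2n)$, a nonzero entry keeps its own sign. Attach to each nonzero entry the coordinate functional $\varepsilon$, with its sign chosen so that its value on $\lambda$ is the level. Let $\varepsilon$ precede $\varepsilon'$ if $\varepsilon'-\varepsilon\in\Psi$. The signs of level $t$, in this order, form the string $s_t$. They alternate because the simple roots orthogonal to $\lambda$ are non-compact.

\subsection{Words}

A \emph{word} is a finite sequence of letters $+,-,\lpl,\rpl,\ltw,\rtw$ with a matching of the brackets. Each $\lpl$ is joined to a later $\rpl$ by a \emph{plain arc}, and each $\ltw$ is joined to a later $\rtw$ by a \emph{twisted arc}. Arcs may cross. These are the usual clans; compare \cite{McG}. Let $z^*$ be the partner of the letter $z$, with $z^*=z$ for a sign.

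The \emph{height} $h(z)$ is the position of $z^*$, taken with a minus sign if $z$ lies on a plain arc. Two adjacent letters $yz$ form an \emph{ascent} if $h(y)<h(z)$ and they are neither equal signs nor partners. Otherwise they form a \emph{descent}.

A \emph{level function} $\ell$ on a word $w$ is a weakly increasing function with values in $\Z_{\geq0}$. We call $(w,\ell)$ \emph{reduced} if
\begin{itemize}
\item adjacent letters of equal level always form an ascent, and
\item all letters of level $0$ are $\ltw$, except that for $O^*(2n)$ the first letter may be a sign.
\end{itemize}
In a reduced word, heights increase along each level and no arc has both ends on one level. The word defines a parameter. The signs give the strings and the zero entry. An arc from level $y$ to level $x$ gives the pair $(x,y)$ if it is plain, and $(x,-y)$ if it is twisted. We write $\pi(w,\ell,\Gamma)$ for the resulting module.

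Every parameter arises in this way. Indeed, sort the letters by level, and within a level in the order
\begin{equation}\label{order}
\text{letters }\lpl,\qquad\text{right ends by decreasing }y,\qquad\text{signs},\qquad\text{letters }\ltw .
\end{equation}
Arrange the left ends by increasing height, nest equal plain arcs, and let equal twisted arcs end in the order in which they begin. A zero entry may be written as either sign.

\subsection{Translation Functors}

Let $V$ be the standard representation of the complexified Lie algebra. Let $\mathcal C$ be the Casimir element that acts by $\sum\xi_i^2$ at infinitesimal character $\xi$. For a module $M$, put
\[
J_M=\tfrac12(\mathcal C_{V\otimes M}-1\otimes\mathcal C_M)\in\operatorname{End}(V\otimes M).
\]
For $M$ of finite length, let $T_cM$ be the generalized $c$-eigenspace of $J_M$. This way of splitting $V\otimes M$ is familiar from \cite{AS,CR}. Since $V$ is self-dual,
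\begin{equation}\label{adj}
\Hom(M_1,V\otimes M_2)\cong\Hom(V\otimes M_1,M_2).
\end{equation}
Homomorphisms commute with $\mathcal C$, so \eqref{adj} carries composition with $J_{M_2}$ to composition with $-J_{M_1}$. Hence $T_c$ and $T_{-c}$ are adjoint on both sides. For a coherent family $\Theta$, the module $V\otimes\Theta(\xi)$ has character $\sum_{i,\pm}\Theta(\xi\pm\varepsilon_i)$. Therefore
\begin{equation}\label{Tc}
T_c\Theta(\xi)=\sum_{\frac12\pm\xi_i=c}\Theta(\xi\pm\varepsilon_i).
\end{equation}
For an integer $a\geq0$ we put $E_a=T_{-a-1/2}$. It lowers a coordinate from $a+1$ to $a$.

We take as coordinates $\varepsilon_1,\dots,\varepsilon_m$ the letters of $w$, followed by the entries of $\Gamma$. We choose the signs of the latter so that entries congruent up to sign modulo $\Z$ are congruent, and half-integers are positive. The Cartan involution sends $\varepsilon_i$ to $\varepsilon_{h(i)}$, where $\varepsilon_{-i}=-\varepsilon_i$. The simple integral roots in the first $m$ coordinates are $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ and $\alpha_0$. Here $\alpha_0=2\varepsilon_1$ for $Sp(p,q)$ and $\alpha_0=\varepsilon_1+\varepsilon_2$ for $O^*(2n)$.

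The next theorem is the translation principle of \cite[\S6]{SV} and \cite[Chapters 7, 8]{V81}, with Vogan's wall-crossing theorem \cite[\S\S3, 4]{V79}, written in terms of words. For the formulation by clans, see \cite[\S4]{McG}.

\begin{thm}\label{vogan}
\begin{enumerate}[(1)]
\item At regular infinitesimal character, $\alpha_i$ $(i\geq1)$ lies in the $\tau$-invariant $\tau(w)$ if and only if the letters $i,i+1$ form a descent. For $Sp(p,q)$, $\alpha_0\notin\tau(w)$ if and only if the first letter is $\ltw$.
\item Given $\Gamma$, there is a regular $\widetilde\Gamma$ with the following property. It is obtained by adding integers to the entries of $\Gamma$, and its entries may be taken as large and as widely spaced as we like. Let $\Theta_w$ be the coherent family through $\pi(w,\tilde\ell,\widetilde\Gamma)$, with $\tilde\ell$ positive and strictly increasing. Let $\Theta_w(\ell)$ be its value at $(\ell,\Gamma)$. If $(w,\ell)$ is reduced, then $\Theta_w(\ell)=\pi(w,\ell,\Gamma)$. For $Sp(p,q)$, it is zero otherwise.
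\item Let the group be $Sp(p,q)$, and let $\alpha=\alpha_{i-1}\in\tau(w)$ and $\beta=\alpha_i\notin\tau(w)$. Modulo families having $\alpha$ in their $\tau$-invariant, $s_\beta\Theta_w=\sum\Theta_{w'}$. The sum is over the $w'$ with $\alpha\notin\tau(w')$ and $\beta\in\tau(w')$ that arise from $w$ by a complex cross action or a (possibly inverse) Cayley transform through $\alpha$ or $\beta$. For $i\geq2$ there is exactly one such $w'$.
\end{enumerate}
\end{thm}

In (1), we use that a simple root is in the $\tau$-invariant when it is compact imaginary, real satisfying the parity condition, or complex with negative image under the Cartan involution. In (2), we use that translation to a wall kills an irreducible module exactly when a singular simple root is in its $\tau$-invariant. Otherwise it specializes the Langlands parameter, and every irreducible module arises in this way. The same $\widetilde\Gamma$ serves for both groups, because on its coordinates they have the same integral roots, Cartan involution and parity conditions.

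In (3), the cross action through $\alpha_j$, $j\geq1$, interchanges two adjacent letters. The cross action through $\alpha_0$ changes the type of the arc at the first letter. The Cayley transform replaces adjacent opposite signs by an arc $\ltw\rtw$.

Suppose that three consecutive letters form a descent followed by an ascent. A \emph{move} is one of the replacements
\[
xyz\to xzy,\qquad xyz\to yxz,\qquad \ep\,\ep\,\bep\to\ep\,\ltw\rtw,\qquad \ltw\rtw\,\ep\to\bep\,\ep\,\ep,
\]
provided that the new letters form an ascent followed by a descent. This proviso rules out interchanging two signs or two partners. So a move produces the word $w'$ of Theorem \ref{vogan}(3).

\begin{lem}\label{Ea}
Let $(w,\ell)$ be reduced and $\pi=\pi(w,\ell,\Gamma)$. Let $\ell^\flat$ be obtained from $\ell$ by lowering the first position of level $a+1$ to level $a$.
\begin{enumerate}[(1)]
\item If level $a+1$ has exactly one letter, then $E_a\pi=\Theta_w(\ell^\flat)$.
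\item For $Sp(p,q)$, suppose that level $a+1$ consists of two letters $yz$, and that $x$ is the last letter of level $a$. If a move on $xyz$ gives $w'$, then $E_a\pi=\Theta_{w'}(\ell^\flat)$.
\item For $Sp(p,q)$, suppose that level $0$ is empty and level $1$ consists of two letters. In each of the following cases $E_0\pi=\Theta_{w'}(\ell^\flat)$, where $w'$ is obtained by the indicated change of these letters:
\[
\bep\,\ep\to\ltw\rtw,\qquad \lpl\,\ep\to\ltw\,\ep,\qquad \ep\,\ltw\to\ltw\,\ep,\qquad \lpl\,\ltw\to\ltw\,\lpl .
\]
In the second case the arc becomes twisted. In the last case the letters are interchanged, and the plain arc is assumed to end first.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \eqref{Tc}. In (2) and (3), let $\beta$ be the root between the two letters of level $a+1$, and let $\alpha$ be the preceding simple root. The two terms of \eqref{Tc} add up to $(\Theta_w+s_\beta\Theta_w)(\ell^\flat)$. The root $\alpha$ lies in $\tau(w)$ and is singular at $\ell^\flat$. So Theorem \ref{vogan}(3) applies and gives (2).

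In (3), the root $\alpha_0$ is compact in the first and third cases, so the only candidate for $w'$ is the one through $\beta$. In the second case the other candidate begins with a sign. In the fourth it begins with an ascent $\ltw\ltw$. Neither has the required $\tau$-invariant.
\end{proof}

\section{Local Theta Correspondence}

We recall three facts about $K$-types. Write $|\sigma|$ for the sum of the entries of the highest weight of a $K$-type $\sigma$ of $Sp(p,q)$.

\begin{thm}[{\cite{Howe}, \cite[\S3]{LPTZ}, \cite[\S3]{Bao}}]\label{Ktypes}
\begin{enumerate}[(1)]
\item A $K$-type $\sigma$ occurring in $\F$ has degree $|\sigma|$. In the joint harmonics, $(a_1,\dots,a_i,0,\dots,0;b_1,\dots,b_j,0,\dots,0)$ corresponds to
\[
(a_1,\dots,a_i,0,\dots,0,-b_j,\dots,-b_1)+(p-q,\dots,p-q).
\]
\item If $\theta_n(\pi)\neq0$, then every $K$-type of minimal degree in $\pi$ occurs in the joint harmonics, and the corresponding $K'$-type occurs in $\theta_n(\pi)$.
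\item In a standard module of $Sp(p,q)$, each lowest $K$-type has multiplicity one and minimizes $|\sigma|$.
\end{enumerate}
\end{thm}

We now turn to translation functors. Write $H(M,M')=\Hom(\F,M\otimes M')$, where the homomorphisms respect the actions of both groups.

\begin{proof}[Proof of Theorem A]
Put $N=p+q$. Let $V$, with symplectic form $\{\,,\}$, and $V'$, with symmetric form $(\,,)$, be the standard representations of $\mathfrak g$ and $\mathfrak g'$. Their dimensions are $2N$ and $2n$. The space $V\otimes V'$ acts equivariantly on $\F$. After rescaling a form, the commutation relations are
\[
[\xi\otimes\eta,\xi'\otimes\eta']=\{\xi,\xi'\}(\eta,\eta').
\]
The algebras $\mathfrak g$ and $\mathfrak g'$ act by symmetrized quadratic expressions in these operators \cite[\S2]{Adams}.

Choose bases of $V$ with $\{\xi_i,\xi^j\}=\delta_{ij}$, and an orthonormal basis $\eta_a$ of $V'$. Define homomorphisms $\varphi:V\otimes\F\to V'\otimes\F$ and $\varphi':V'\otimes\F\to V\otimes\F$ by
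\[
\varphi(\xi\otimes f)=\sum_a\eta_a\otimes(\xi\otimes\eta_a)f,\qquad
\varphi'(\eta\otimes f)=\sum_i\xi^i\otimes(\xi_i\otimes\eta)f .
\]
Write each product of two operators as its symmetrization plus half the commutator. This gives
\begin{align*}
\varphi'\varphi(\xi\otimes f)&=\sum_i\xi^i\otimes X(\xi_i,\xi)f+n\,\xi\otimes f,\\
\varphi\varphi'(\eta\otimes f)&=\sum_a\eta_a\otimes Y(\eta_a,\eta)f-N\,\eta\otimes f,
\end{align*}
where $X(\xi,\xi')\in\mathfrak g$ and $Y(\eta,\eta')\in\mathfrak g'$ are the maps
\[
\zeta\mapsto\{\xi',\zeta\}\xi+\{\xi,\zeta\}\xi',\qquad
\zeta\mapsto(\eta',\zeta)\eta-(\eta,\zeta)\eta' .
\]
The two sums are the actions of $\Omega$ and $-\Omega'$, where $\Omega$ and $\Omega'$ are the Casimir tensors for the form $\frac12\operatorname{tr}$. (On the square of a highest weight vector in $V\otimes V$, respectively $V'\otimes V'$, the sums take the values $1$ and $-1$.) The operators $J$ and $J'$ attached to $\F$ for the two groups are $J=\Omega+N+\frac12$ and $J'=\Omega'+n-\frac12$. Hence
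\begin{equation}\label{key}
\varphi'\varphi=J-(k+\tfrac12),\qquad \varphi\varphi'=-J'-(k+\tfrac12).
\end{equation}

By \eqref{adj}, $H(T_{-c}M,M')$ is the generalized $c$-eigenspace of $J$ on $\Hom(V\otimes\F,M\otimes M')$. Likewise $H(M,T_cM')$ is the generalized $c$-eigenspace of $-J'$ on $\Hom(V'\otimes\F,M\otimes M')$. By \eqref{key}, composition with $\varphi$ and with $\varphi'$ maps these two spaces to each other. Both composites are invertible if $c\neq k+\frac12$.
\end{proof}

\begin{cor}\label{transl}
Let $c\neq k+\frac12$. Suppose that $\rho'$ and $\pi'=T_c\rho'$ are irreducible, and put $\rho=\theta_{p,q}(\rho')$.
\begin{enumerate}[(1)]
\item If $\rho=0$, then $\theta_{p,q}(\pi')=0$.
\item If $T_c\rho$ is irreducible, then $\theta_{p,q}(\pi')=T_c\rho$.
\item If $\rho\neq0$ and $-c\neq k+\frac12$, then $T_c\rho\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
For any $\pi$ we have $H(\pi,\pi')\cong H(T_{-c}\pi,\rho')$. If the left side is nonzero, then $\rho'$ is a quotient of $\F$. This gives (1). If $\pi=T_c\rho$ is irreducible, then $\rho$ embeds in $T_{-c}\pi$ by adjunction, so the right side is nonzero. This gives (2). Finally, $\rho'$ embeds in $T_{-c}\pi'$. Theorem A for $-c$ then gives $H(T_c\rho,\pi')\cong H(\rho,T_{-c}\pi')\neq0$, which is (3).
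\end{proof}

For $k\geq1$, parts (1) and (2) apply to every $E_a$, and part (3) applies to $E_a$ for $a\neq k$.

\section{Parabolic Induction Principle}

We use the going-up theorem of Bao.

\begin{thm}[{\cite[Theorem 4.6]{Bao}}]\label{up}
If $\theta_{p,q}(\pi')\neq0$, then $\theta_{p+1,q+1}(\pi')$ is nonzero. Its parameter is obtained from that of $\theta_{p,q}(\pi')$ by adding the pair $(k+2,k+1)$.
\end{thm}

We also need to add a pair on both sides at once. Let $\pi_1=\theta_{p-1,q-1}(\pi_1')\neq0$, where $\pi_1'$ is a module of $O^*(2n-4)$, and let $\tau=\tau(\mu,\nu)$. The induction principle \cite[Theorems 4.20, 4.24]{LPTZ}, restated in \cite[Theorems 4.2, 4.3]{Bao}, gives a nonzero map
\[
\Phi:\F\to I\otimes I',\qquad I=\Ind(\pi_1\otimes\tau),\quad I'=\Ind(\pi_1'\otimes\tau^\vee).
\]
Moreover, the image of $\Phi$ contains $\sigma\otimes\sigma'$, with $\sigma'$ the partner of $\sigma$ in the joint harmonics, under the following conditions.
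\begin{enumerate}[(a)]
\item The $K$-type $\sigma$ has multiplicity one and minimal degree in $I$.
\item Its restriction to the Levi subgroup contains a type of $\pi_1\otimes\tau$ which has minimal degree there, and this degree equals that of $\sigma$.
\item The module $I$ becomes irreducible for some other value of $\nu$.
\end{enumerate}

\begin{lem}\label{add}
Suppose that $\mu$ is odd if $\nu=0$. Let $\pi$ be obtained by adding the pair of $\tau$ to the parameter of $\pi_1$. Then $\theta_n(\pi)$ is nonzero and is a constituent of $I'$.
\end{lem}

\begin{proof}
The constituents of $I$ are among those of the standard module of $\pi$, with at most the same multiplicities. In any standard module, the constituents other than the Langlands constituent have strictly smaller $\|\operatorname{Re}\nu\|$ \cite[IV.4.13]{BW}. So inducing the other constituents of the standard module of $\pi_1$ cannot produce $\pi$. Hence $\pi$ occurs in $I$.

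Let $\sigma$ be a lowest $K$-type of $\pi$. Condition (c) holds for generic $\nu$ \cite{SV}. In particular all $K$-types of $I$ occur in $\F$, and (a) follows from Theorem \ref{Ktypes}(3). Summing the entries in the formula for lowest $K$-types \cite[Theorem 2.2]{Bao} gives
\[
|\sigma|=\sum\lambda_i+\sum\mu_i-\tfrac12\bigl((p-q)^2+p+q\bigr).
\]
Thus $|\sigma|=|\sigma_1|+\mu-1$ for a lowest $K$-type $\sigma_1$ of $\pi_1$. This is the minimal degree in $\pi_1\otimes\tau$. By Frobenius reciprocity, the restriction of $\sigma$ contains some type of $\pi_1\otimes\tau$. That type has degree at most $|\sigma|$, since $\sigma$ occurs in $V^{\otimes|\sigma|}$. This proves (b).

Let $S$ be the $\sigma'$-isotypic part of the image of $\Phi$. It is a nonzero $\mathfrak g$-module of finite length and a quotient of $\F$. By \cite[\S3]{Howe}, the $\sigma'$-isotypic part of $\F$ is generated over $\mathfrak g$ by its polynomials of degree $\deg\sigma'=|\sigma|$. The $K$-types in these polynomials have degree at most $|\sigma|$, and equality forces joint harmonicity, hence the type $\sigma$. Since $I$ has no $K$-type of smaller degree, $S$ is generated by its $\sigma$-isotypic part. So an irreducible quotient of $S$ contains $\sigma$, and it equals $\pi$. Thus $\pi$ is a quotient of the image of $\Phi$. By Howe duality, $\theta_n(\pi)$ is then a constituent of $I'$.
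\end{proof}

For $u,v\geq0$, let $Q(u,v)$ be the word consisting of $|u-v|$ copies of the sign of $u-v$, followed by $\min(u,v)$ consecutive plain arcs $\lpl\rpl$. With levels $1,\dots,u+v$, it is the word of the trivial representation of $Sp(u,v)$.

\begin{prop}\label{generic}
Let $k\geq1$ and $\pi'=\pi(w,\ell,\Gamma)$. Suppose that the levels of $w$ are distinct and greater than $k$. Suppose also that the levels of the signs and the numbers $\mu_i/2$ are distinct and sufficiently large. If $\min(u,v)<0$, then $\theta_{p,q}(\pi')=0$. Otherwise $\theta_{p,q}(\pi')$ has the word $Q(u,v)\,w$ and the same $\Gamma$, where $Q(u,v)$ occupies the levels $1,\dots,k$.
\end{prop}

\begin{proof}
First consider the member of the Witt tower with $\min(u,v)=0$. If $\pi'$ has no pairs, it is a sufficiently regular discrete series representation. By \cite[Theorem 6.2]{Li}, its lift is the discrete series representation with the stated word.

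Now add the pairs one at a time. Let $\pi$ be the claimed lift. By Lemma \ref{add}, $\theta_n(\pi)$ is a constituent of the standard module of $\pi'$. Compare the formulas for the lowest $K$-types of the two groups \cite[Theorems 2.2, 2.4]{Bao}. For $\pi$, the signs of $Q(u,v)$ contribute zero entries. The other entries form two blocks $a$ and $b$ of positive integers. The formula for $\pi'$ gives the blocks $a$ and $-b$, shifted by $p-q$. So a lowest $K$-type of $\pi$ corresponds in the joint harmonics to a lowest $K'$-type of $\pi'$. Theorem \ref{Ktypes} gives $\theta_n(\pi)=\pi'$.

Theorem \ref{up} now gives the higher members of the tower. The lift just found has no pair with $\mu=1$. So Theorem \ref{up} also shows that the lifts to the lower members vanish.
\end{proof}

\section{Explicit Theta Correspondence for $(Sp(p,q),O^*(2n))$}

Fix $k\geq1$ and $\pi'=\pi(w,\ell,\Gamma)$, where $w=z_1\cdots z_m$ is reduced.

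\subsection{The State as a Word}

We add a counter $e$ to the algorithm. It starts at $\min(u,v)$, or at $\min(u,v)-1$ if $\lambda$ has a zero entry. It drops by one whenever round $t$ puts the number $t$ into $C$. The sum $b_++b_-+|C|+2e$ starts at $k$. Steps (1) and (2) preserve it, and step (3) lowers it by one. So after round $t$,
\begin{equation}\label{count}
b_++b_-+|C|+2e=k-t .
\end{equation}
Hence the condition in Theorem B says exactly that $e$ does not become negative up to the end of round $k$.

We represent a state with $e\geq0$ by the middle part $Q=\mathsf{B}\,\mathsf{C}\,\mathsf{D}$ of a word $O\,Q\,R$. Here $R$ consists of the letters of $w$ not yet treated, and the three blocks are as follows.
\begin{itemize}
\item $\mathsf B$ is $\ep^s$ or $\ltw\ep^s\rtw$, with $s\geq0$. The number $b_\pm$ counts its signs $\pm$ together with its arc, if it has one.
\item $\mathsf C$ consists of right ends with partners in $O$, in decreasing order of height. The \emph{value} of such a letter is the level of its partner, with a minus sign for a twisted arc. The values increase weakly and form the multiset $C$.
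\item $\mathsf D$ consists of $e$ consecutive plain arcs $\lpl\rpl$.
\end{itemize}
During steps (1) and (2) of round $t$, the letters of $Q$ have the levels $t,\dots,k$, one letter each. Heights in $\mathsf B$ exceed those in $\mathsf C$, and these exceed those in $\mathsf D$. It follows that any two adjacent letters of $Q$ form a descent.

Step (3) of round $t$ changes neither the word nor the levels. It only transfers the first letter of $Q$ to $O$. If this letter is $\ltw$ or $\lpl$, its partner joins $\mathsf C$ with value $-t$ or $t$. If it is a sign, that sign is recorded. If it is a right end of value $y$, the pair $(t,y)$ is recorded.

We treat the letters of $w$ in their order \eqref{order}, and perform step (3) just before the letters $\ltw$ of level $t$. Right ends and signs will account for steps (1) and (2). Left ends will pass into $O$ at their own level without changing the state.

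Choose a rapidly increasing level function $\tilde\ell$ with large values, and choose $\widetilde\Gamma$ as in Theorem \ref{vogan}, so that Proposition \ref{generic} applies. Let $\ell_j$ agree with $\ell$ on $z_1,\dots,z_j$ and with $\tilde\ell$ on the other letters. Put $\pi'_j=\pi(w,\ell_j,\Gamma)$. We prove the following by induction on $n$, and for fixed $n$ by induction on $j$. The case $n=0$ is trivial.

\smallskip
\noindent{\bf Claim.} {\it If $e$ has become negative by the time $z_1,\dots,z_j$ are treated, then $\theta_{p,q}(\pi'_j)=0$. Otherwise $\theta_{p,q}(\pi'_j)$ is given by $\Gamma$ and a reduced word $O\,Q\,R$, where $R=z_{j+1}\cdots z_m$ and $Q$ represents the current state. The word $O$ consists of the recorded signs and pairs and of the left ends with partners in $QR$. It also contains the treated letters of level greater than $k$.}

\smallskip
For $j=0$ a zero entry is regarded as an ordinary sign. The case $j=m$ is Theorem B.

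For $j=0$, start from Proposition \ref{generic} for $\pi(w,\tilde\ell,\widetilde\Gamma)$. Lower the entries of $\widetilde\Gamma$ to those of $\Gamma$ by unit steps, beginning with the smallest in each class. By \eqref{Tc}, each step is a functor $T_c$ with $c\notin\frac12+\Z$. On both groups it is a translation within the closed dominant chamber, with irreducible result. Corollary \ref{transl} gives the Claim for $j=0$.

For the inductive step put $z=z_j$ and $t=\ell(z)$. By Lemma \ref{Ea}(1), $\pi'_j$ is obtained from $\pi'_{j-1}$ by successive functors $E_a$, ending with $E_t$, and every intermediate module is irreducible. By Corollary \ref{transl}(1), a zero lift stays zero. For $a\neq k$ we use the following consequence of Corollary \ref{transl}(2) and (3):
\begin{quote}
if $E_a$ takes a nonzero lift to $\Theta_{w'}(\ell^\flat)$, then $(w',\ell^\flat)$ is reduced and gives the next lift.
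\end{quote}
For $a>k$, Lemma \ref{Ea}(1) shows that the word does not change. This settles the case $t>k$. If $t\leq k$, it brings $z$ to level $k+1$.

\subsection{Crossing the Level $k$}

Let $\rho'$ be the module reached when $z$ has level $k+1$, and let $\rho\neq0$ be its lift. Let $c$ be the last letter of level $k$ in $\rho$. It is not a letter $\lpl$, since $Q$ cannot end in one and the letters $\lpl$ of $w$ are placed in front of $Q$.

\begin{lem}\label{cross}
\begin{enumerate}[(1)]
\item If $cz$ is an ascent, then $\theta_{p,q}(E_k\rho')$ is obtained from $\rho$ by lowering $z$ to level $k$.
\item If $cz$ is a descent and $z\neq\lpl$, then $\theta_{p,q}(E_k\rho')=0$.
\item If $z=\lpl$, then $\theta_{p,q}(E_k\rho')$ is obtained from $\rho$ by lowering $z$ to level $k$ and placing it just before $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{Ea}(1) and Corollary \ref{transl}(2).

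For the other parts we pass to $Sp(p+1,q+1)$, where $E_k$ is no longer exceptional. By Theorem \ref{up}, $\theta_{p+1,q+1}(\rho')$ has an additional plain arc $gg^*$ from level $k+1$ to level $k+2$. We have $h(g)<h(c)$.

If $z\neq\lpl$, then $h(g)<h(z)$, so the letters stand in the order $c\,g\,z\,g^*$. In case (2), $cgz\to gcz$ is a move. By Lemma \ref{Ea}(2), the only letter of level $k+1$ in $\theta_{p+1,q+1}(E_k\rho')$ is $z$. So this module has no pair $(k+2,k+1)$, and Theorem \ref{up} gives (2).

If $z=\lpl$, then $z^*$ comes after $g^*$, so the order is $c\,z\,g\,g^*$. Now $czg\to zcg$ is a move. Let $\pi$ be the module described in (3). We have shown that $\theta_{p+1,q+1}(E_k\rho')$ is $\pi$ with the pair $(k+2,k+1)$ added.

It remains to show that $\pi$ occurs. Delete the arc $zz^*$ from $w$. This changes neither $k$, $u$, $v$ nor the treatment of $z_1,\dots,z_{j-1}$. By induction on $n$, the module obtained by deleting this arc from $\pi$ is a lift from $O^*(2n-4)$. Lemma \ref{add} now gives $\pi''=\theta_n(\pi)\neq0$. By Theorem \ref{up}, $\pi''$ and $E_k\rho'$ have the same lift to $Sp(p+1,q+1)$. Hence they are equal.
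\end{proof}

\subsection{Proof of Theorem B}

Suppose first that $1\leq t\leq k$. Let $c_a$ be the last letter of level $a$, for $t\leq a\leq k$. Adjacent letters of $c_t\cdots c_k$ form descents. If the lift survives Lemma \ref{cross}, we obtain $c_t\cdots c_kz$, or $c_t\cdots c_{k-1}zc_k$ when $z=\lpl$. This string has a single ascent, at its right end.

By Lemma \ref{Ea}(2), each of $E_{k-1},\dots,E_t$ performs a move that carries this ascent one place to the left. At the end the first two letters have level $t$, and the others have the levels $t+1,\dots,k$. So it suffices to exhibit these moves. In checking them, note that the relative height of two letters depends only on their types and on the order of their partners.

\emph{Case 1: $z=\lpl$.} This letter is lower than every $c_a$. The moves $c_azc_{a+1}\to zc_ac_{a+1}$ give $zc_t\cdots c_k$. So $z$ joins $O$ and the state is unchanged.

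\emph{Case 2: $z=\ltw$.} Step (3) has been performed, so $c_t$ is the last letter of $O$. It is either the former first letter of $Q$ or a previous letter $\ltw$ of $w$ of level $t$. In both cases $z$ is higher than every $c_a$; in the second we use that $w$ is reduced. So $c_kz$ is an ascent, and the moves
\begin{equation}\label{right}
c_a\,c_{a+1}\,z\to c_a\,z\,c_{a+1}
\end{equation}
give $c_tzc_{t+1}\cdots c_k$. Again $z$ joins $O$ and the state is unchanged. The letters $zc_{t+1}$ form a descent, as is needed for a further letter $\ltw$.

\emph{Case 3: $z$ is a right end.} Let $(t,y)$ be its pair in $\pi'$. Its partner lies in $O$ at its original level, so $z$ has value $y$. The letter $z$ is lower than all of $\mathsf B$ and higher than all of $\mathsf D$.

A letter $c$ of $\mathsf C$ of value $y'$ is lower than $z$ if and only if $y'\geq y$. This is clear for $y'\neq y$. For $y'=y$, the letters $c^*$ and $z^*$ have the same type and level. Heights increase along that level, and $c$ precedes $z$. So $c^*$ precedes $z^*$ for twisted arcs and follows it for plain arcs. Either way $h(c)<h(z)$.

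If no letter of $Q$ is lower than $z$, then $e=0$ and step (1) makes $e$ negative. In this case $c_kz$ is a descent, and the lift is zero by Lemma \ref{cross}(2). Otherwise let $c_i$ be the first letter of $Q$ lower than $z$. The moves \eqref{right} bring $z$ to the place just after $c_i$. Then moves
\begin{equation}\label{left}
c_a\,c_i\,x\to c_i\,c_a\,x\qquad(a=i-1,\dots,t)
\end{equation}
carry $c_i$ to the front, where $x$ denotes the letter following $c_i$. The result is
\begin{equation}\label{bump}
c_i\;c_t\cdots c_{i-1}\,z\,c_{i+1}\cdots c_k .
\end{equation}
This is the bumping familiar from Schensted insertion. If $c_i$ lies in $\mathsf C$, its value is the least $y'\geq y$. The pair $(t,y')$ is recorded and $y$ replaces $y'$. Otherwise $c_i$ is the first letter of $\mathsf D$. Then $z$ and $c_i^*$ join $\mathsf C$ with values $y$ and $t$, and $e$ drops by one. This is step (1).

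\emph{Case 4: $z=\ep$ and $b_{\bep}=0$.} Here $\mathsf B=\ep^s$. If $\mathsf{CD}$ is empty, then $c_kz$ is a descent and the lift is zero; the draw in step (2) makes $e$ negative. Otherwise let $c_i$ be the first letter of $\mathsf{CD}$. The moves \eqref{right} and \eqref{left} again give \eqref{bump}. So $\mathsf B$ becomes $\ep^{s+1}$, and the transfer of $c_i$ to $O$ is a draw.

\emph{Case 5: $z=\ep$ and $b_{\bep}>0$.} The last letter of $\mathsf B$ forms an ascent with $z$. So $c_kz$ is an ascent, and the moves \eqref{right} bring $z$ to the place just after $\mathsf B$.

Suppose that $\mathsf B=\bep^{\,s}$. If $s=1$, we have reached $\bep\,\ep$. If $s\geq2$, apply $\bep\,\bep\,\ep\to\bep\,\ltw\rtw$, and then $\bep\,\bep\,\ltw\to\bep\,\ltw\,\bep$ a further $s-2$ times. The result is $\bep\,\ltw\bep^{\,s-2}\rtw$.

This is the only way in which $\mathsf B$ acquires an arc, and step (3) removes the arc. Since the signs of $s_t$ alternate, the only other possibility is $\mathsf B=\ltw\ep^s\rtw$. Apply $\ep\,\rtw\,\ep\to\rtw\,\ep\,\ep$ a total of $s$ times, and then $\ltw\rtw\,\ep\to\bep\,\ep\,\ep$. The result is $\bep\,\ep^{s+2}$.

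In each instance the sign $\bep$ joins $O$, $b_\ep$ rises by one, and $b_{\bep}$ drops by one. Cases 4 and 5 together are step (2).

\smallskip
It remains to treat $t=0$. We first bring $z$ to level $1$ as above, and then apply $E_0$.

\emph{The zero entry.} The argument is symmetric in the two signs, so assume $u\geq v$ and write the zero entry as $z=z_1=+$. For $\pi'_0$ the numbers $u,v$ are replaced by $u-1,v$. If $v<0$, the lift is already zero. If $v=0$, it becomes zero by Case 4. In both cases $e$ starts negative.

If $u>v\geq1$, Case 4 turns $Q(u-1,v)\,z$ into $\lpl\,{+}^{u-v}\,\rpl\,(\lpl\rpl)^{v-1}$. If $u=v\geq1$, Case 5 turns it into ${-}{+}(\lpl\rpl)^{v-1}$. In both cases Lemma \ref{Ea}(3) gives
\[
O=\ltw\ \text{ at level }0,\qquad Q={+}^{u-v}\,\rtw\,(\lpl\rpl)^{v-1}.
\]
This represents the initial state, with $C=\{0\}$.

\emph{A letter $z=\ltw$ of level $0$.} The moves of Case 2 give $c_1zc_2\cdots c_k$. If level $0$ is still empty, then $c_1$ is a sign or a letter $\lpl$ joined to $c_2$. Lemma \ref{Ea}(3) interchanges $c_1$ and $z$. Otherwise the last letter $x$ of level $0$ is a $\ltw$ with $h(c_1)<h(x)<h(z)$, and $xc_1z\to xzc_1$ is a move. In both cases $z$ joins $O$ at level $0$ and the state is unchanged.

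This proves the Claim, and with it Theorem B. \qed

\subsection{Proof of Theorem C}

If $v<0$, then $e$ starts negative and the lift is zero. Assume $v\geq0$, and put $P=b_-+|C|+2e$. Initially $P=2v$. If there is a zero entry, then $P=2v-1$ instead, and $e<0$ exactly when $v=0$. This agrees with the stated condition for $j=1$.

Consider a round that starts with $b_+>0$ and $b_-=0$. Since the signs alternate, every sign $-$ meets $b_+>0$, and $b_-$ never exceeds $1$. A sign $-$ lowers $b_+$ and raises $P$ by one. A sign $+$ raises $b_+$ and lowers $P$ by one. As long as $e\geq0$, a sign $+$ makes $e$ negative exactly when it meets $P=0$. Step (3) makes no draw and leaves $b_-=0$. If $b_+$ is positive, step (3) lowers it by one and preserves $P$.

It follows that the rounds of this kind are the rounds $1,\dots,t_0$. In them, $e$ first becomes negative at the first $j$ with $\ep_1+\dots+\ep_j>2v$. If $t_0>k$, then $b_+>0$ after round $k$. So the lift is zero, and by \eqref{count} such a $j$ exists with $\ell_j\leq k$.

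Suppose that $t_0\leq k$. Every round $t$ with $t_0<t\leq k$ starts and ends with $b_+=b_-=0$, and makes exactly one draw. At that moment $|C|+2e=k-t+1>0$, so the draw cannot make $e$ negative. Theorem B completes the proof. \qed

\subsection{Examples}

Let $n=2$ and let $\pi'$ be finite dimensional, with the single pair $(\lambda_1,\lambda_2)$. Take $q=2$ and $\lambda_1<p-1$. Then $k=p$, and $b_+$ starts at $p-2$. Rounds $1,\dots,p-2$ each record a sign $+$, and round $\lambda_1$ puts $\lambda_1$ and $\lambda_2$ into $C$. The last two rounds record $(p-1,\lambda_2)$ and $(p,\lambda_1)$. This recovers \cite[Theorem G(3)]{Bao}.

Let $n=3$, and let $\pi'$ have the pair $(3,-1)$ and the string $s_2=+$. Take the tower $p-q=d\geq3$, so that $b_+$ starts at $d-1$. Round $2$ raises $b_+$ and puts $2$ into $C$. Round $3$ records $(3,2)$ and leaves $C=\{-1\}$. Rounds $1,\dots,d$ each record a sign $+$, and round $d+1$ records $(d+1,-1)$. Hence $\pi'$ first occurs in this tower at $Sp(d+2,2)$, and
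\[
\theta_{d+2,2}(\pi')=\pi\bigl(2,(d,d-1,\dots,1),\Psi,(1,d+2),(5,d)\bigr),
\]
where $\Psi$ is the standard positive system of $Sp(d)$.

\end{document}
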